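\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}

\begin{document}

\title{Maxima of the $Q$-index: forbidden cycles in graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $q(G)$ for the largest eigenvalue of the signless Laplacian of a graph $G$, and put $S_{n,k}=K_k\vee\overline K_{n-k}$. For all $n\ge\ell\ge5$ we determine the graphs of order $n$ with no $C_\ell$ that maximize $q(G)$. For odd cycles the result includes the following statement:\medskip

If $k\ge2$ and $n>5k/2$, then $S_{n,k}$ is the only graph of maximum $Q$-index among the graphs of order $n$ with no $C_{2k+1}$.\medskip

Yuan proved this for $k\ge3$ and $n\ge110k^2$. The condition $n>5k/2$ is best possible, and it answers a question of Li and Peng. For $C_{2k+2}$ the corresponding sharp condition is $n\ge(5k+4)/2$. Below these thresholds the maximum is attained by two complete graphs with one common vertex.
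\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$ we write $e(G)$ for its number of edges, $\delta(G)$ for its minimum degree, and $c(G)$ for the length of its longest cycle ($0$ if there is none). The neighborhood and the degree of a vertex $u$ are $\Gamma(u)$ and $d(u)$. For disjoint vertex sets $X$ and $Y$, the number of edges inside $X$ is $e(X)$, and the number between $X$ and $Y$ is $e(X,Y)$. The symbols $P_m$, $C_m$ and $K_m$ stand for the path, the cycle and the complete graph on $m$ vertices, and $\vee$ and $\cup$ for join and disjoint union. Put
\[
S_{n,k}=K_k\vee\overline K_{n-k},\qquad S_{n,k}^+=K_k\vee(K_2\cup\overline K_{n-k-2}).
\]

The signless Laplacian $Q(G)$ is the sum of the degree matrix and the adjacency matrix of $G$, and its largest eigenvalue $q(G)$ is called the $Q$-index. De Freitas, Nikiforov and Patuzzi \cite{FNP13} found the maximum $Q$-index of graphs with no $C_4$ for $n\ge4$, and of graphs with no $C_5$ for $n\ge6$. For longer cycles they made the following conjecture.

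\begin{conjecture}\label{con}
For $k\ge2$ and large $n$, the unique graph of maximum $Q$-index among the graphs of order $n$ with no $C_{2k+1}$ is $S_{n,k}$, and among those with no $C_{2k+2}$ it is $S_{n,k}^+$.
\end{conjecture}

Nikiforov \cite{Nik14} proved an asymptotic version. The odd case was then settled by Yuan, and the even case by Nikiforov and Yuan.

\begin{theorem}\label{old}
\cite{Yua14,NiYu15} The conclusion of Conjecture \ref{con} holds for $C_{2k+1}$ if $k\ge3$ and $n\ge110k^2$, and for $C_{2k+2}$ if $k\ge2$ and $n\ge400k^2$.
\end{theorem}

Li and Peng \cite{LiPe22} asked whether Yuan's theorem remains true for $n\ge Ck$ with an absolute constant $C$. For even cycles, a recent theorem of Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ26} on the matrices $A_\alpha$ gives such a range when $k$ is sufficiently large, with $C$ unspecified.

We solve the problem for every order and for both parities. For $\ell\le n\le2\ell-3$ put
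\[
D_{n,\ell}=K_1\vee(K_{\ell-2}\cup K_{n-\ell+1}).
\]
Both blocks of $D_{n,\ell}$ have fewer than $\ell$ vertices, so this graph has no $C_\ell$.

\begin{theorem}\label{main}
Let $n\ge\ell\ge5$ and $k=\lfloor(\ell-1)/2\rfloor$. Put $S=S_{n,k}$ if $\ell$ is odd, and $S=S_{n,k}^+$ if $\ell$ is even. Suppose that $G$ has order $n$ and contains no $C_\ell$.

(i) If $n\ge(5\ell-3)/4$, then $q(G)\le q(S)$, with equality exactly when $G=S$.

(ii) If $n<(5\ell-3)/4$, then $q(G)\le q(D_{n,\ell})$, with equality exactly when $G=D_{n,\ell}$, or $n=\ell=5$ and $G=S_{5,2}$.
\end{theorem}

Thus, for every $k\ge2$, the conditions on $n$ in Theorem \ref{old} can be replaced by $n>5k/2$ and $n\ge(5k+4)/2$, respectively, and neither can be weakened. The lengths $3$ and $4$ are covered by \cite{HJZ13} and \cite{FNP13}, so the maximum is now known for every forbidden cycle and every order.

The proof shows that an extremal graph has no cycle longer than $\ell$ either (Lemmas \ref{long} and \ref{remove}), and then solves the problem for graphs with $c(G)<\ell$ (Lemmas \ref{circ} and \ref{compare}). The closest earlier work on the second step is by Ai, Lei, Ning and Shi \cite{ALNS23}. They showed that among $2$-connected graphs with $c(G)<\ell$ the maximum is attained by one of the graphs $W_{n,s}$ defined below; see also \cite{Fea26} for recent results on these graphs. We need all extremal graphs, with no connectivity assumption, so we argue directly.

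\section{Some auxiliary results}

Throughout, $\ell=2k+1+r$, where $k\ge2$ and $r\in\{0,1\}$. For a set $A$ of vertices, an \emph{$A$-path} is a path with both endvertices in $A$; its other vertices are unrestricted. We begin with the known results that we use.

\begin{lemma}\label{EG}
\cite{ErGa59} For $p\ge2$, a graph of order $n$ with no $P_p$ has at most $(p-2)n/2$ edges.
\end{lemma}

\begin{lemma}\label{Nik}
\cite{Nik09} If $V(H)=A\cup B$ is a partition and $H$ has no $A$-path of order $2k+1$, then $2e(A)+e(A,B)\le(2k-1)|A|+k|B|$.
\end{lemma}

\begin{lemma}\label{Bra}
\cite{Bra97} A nonbipartite graph $G$ of order $n$ with $e(G)>(n-1)^2/4+1$ has cycles of all lengths from $3$ to $c(G)$.
\end{lemma}

The next lemma is Kopylov's structure theorem. To obtain this form, apply \cite[Theorem 5.1]{FKL19} to an edge-maximal supergraph with no cycle of length at least $\ell$, and reverse the order in which vertices are deleted there.

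\begin{lemma}\label{Kop}
\cite{Kop77} Let $F$ be a $2$-connected graph of order at least $\ell$ with $c(F)<\ell$. Then for some $s$ with $2\le s\le k$, the vertices of $F$ can be ordered so that each vertex after the first $\ell-s$ has at most $s$ earlier neighbors.
\end{lemma}

\begin{lemma}\label{MD}
\cite{Mer98,Das04} Every connected graph $G$ of order $n\ge2$ satisfies
\[
q(G)\le\max_{w\in V(G)}\Big\{d(w)+\frac1{d(w)}\sum_{v\in\Gamma(w)}d(v)\Big\}
\quad\text{and}\quad q(G)\le\frac{2e(G)}{n-1}+n-2.
\]
\end{lemma}

Recall that $\mathbf x^TQ(G)\mathbf x=\sum_{ij\in E(G)}(x_i+x_j)^2$. If $G$ is connected, then $q(G)$ has a positive eigenvector, the \emph{Perron vector}, and every proper subgraph of $G$ has smaller $Q$-index. Joining components by bridges creates no cycles, so all the extremal graphs considered below are connected.

\begin{lemma}\label{shift}
\cite{HoZh05} Let $G$ be connected with Perron vector $\mathbf x$, let $x_u\ge x_v$, and let $T$ be a nonempty subset of $\Gamma(v)\setminus(\Gamma(u)\cup\{u\})$. Replacing the edge $vt$ by $ut$ for every $t\in T$ strictly increases the $Q$-index.
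\end{lemma}

We turn to the candidate graphs. For $n\ge\ell$ and $1\le s\le k$, put
\[
W_{n,s}=K_s\vee(K_{\ell-2s}\cup\overline K_{n-\ell+s}).
\]
Then $W_{n,k}$ is the graph $S$ of Theorem \ref{main}. Deleting the vertices of $K_s$ from a cycle leaves at most $s$ pieces, so $c(W_{n,s})\le s+(\ell-2s)+(s-1)<\ell$. With $m=\ell-2s$, the eigenequations show that $q(W_{n,s})$ is the zero of the increasing function
\[
x-(n+s-2)-\frac{sm}{x-s-2m+2}-\frac{s(n-s-m)}{x-s},\qquad x>s+2m-2.
\]
Multiplying by $x-s$, we see that in this range $x-q(W_{n,s})$ has the same sign as
\begin{equation}\label{fs}
f_s(x)=x(x-n)-2(s-1)(x-s)-\frac{2sm(m-1)}{x-s-2m+2}.
\end{equation}
In particular, $q(S_{n,k})$ is the larger zero of $f(x)=x(x-n)-2(k-1)(x-k)$, and
\begin{equation}\label{fk}
f_k(x)=f(x)-\frac{4kr}{x-k-2}\qquad(x>k+2).
\end{equation}
We write
\begin{equation}\label{eps}
q(S_{n,k})=n+2k-2-\varepsilon,\qquad\text{where }\ \varepsilon=\frac{2k(k-1)}{q(S_{n,k})}.
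\end{equation}
If $n\ge3k+1$, then $f(4k)=2k(5k+3-2n)<0$, so $q(S_{n,k})>4k$. Hence
\begin{equation}\label{lb}
\varepsilon<\frac{k-1}2\quad\text{and}\quad q(S_{n,k})>n+\frac{3(k-1)}2\qquad\text{for }n\ge3k+1.
\end{equation}

The next two lemmas produce $A$-paths of a prescribed order of either parity. The first combines path rotation with the counting argument in Bondy's proof of his pancyclicity theorem \cite{Bon71}.

\begin{lemma}\label{paths}
Let $V(H)=A\cup B$ be a partition with $\delta(H)>|B|$, and let $L$ be the order of a longest path in $H$. Then $H$ has an $A$-path of order $p$ whenever $2\le p\le L$.
\end{lemma}

\begin{proof}
Take a longest path $v_1\cdots v_L$. It contains every neighbor $v_i$ of $v_1$, and for each such neighbor $v_{i-1}\cdots v_1v_i\cdots v_L$ is again a longest path. Since $d(v_1)>|B|$, one of these paths starts in $A$. After doing the same at the other end, we may assume that $v_1,v_L\in A$.

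Put $j=L-p$. To each neighbor $v_i$ of $v_1$ assign a path of order $p$, namely
\[
v_1v_iv_{i+1}\cdots v_{i+p-2}\ \text{ if }i\le j+1,\qquad
v_{i-j-1}\cdots v_1v_i\cdots v_L\ \text{ if }i\ge j+2.
\]
One end of this path is $v_1$ or $v_L$. The other end has index $i+p-2\ge p$ in the first case and $i-j-1\le p-1$ in the second. These $d(v_1)$ other ends are therefore distinct, and one of them lies in $A$.
\end{proof}

\begin{lemma}\label{count}
Let $p\ge4$, and let $V(H)=A\cup B$ be a partition with $2|B|\le p-2$. If $H$ has no $A$-path of order $p$, then
\[
2e(A)+e(A,B)\le(p-2)|A|+\binom{|B|+1}2.
\]
\end{lemma}

\begin{proof}
Let $H$ be a counterexample of least order. It is connected, because the function $b\mapsto\binom{b+1}2$ is superadditive. Deleting $v\in B$ lowers the left side by at most $d(v)$ and the right side by $|B|$, so $d(v)>|B|$. Deleting $v\in A$ lowers the left side by at most $2d(v)$ and the right side by $p-2$, so $d(v)\ge(p-1)/2>|B|$. The left side equals $\sum_{v\in A}d(v)$, so some vertex has degree at least $p-1$, and $H$ has at least $p$ vertices.

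By Lemma \ref{paths}, some longest path $v_1\cdots v_L$ is an $A$-path, and $3\le L<p$. Since $d(v_1)+d(v_L)\ge p-1\ge L$, there is an $i\in\{1,\dots,L-1\}$ for which $v_1v_{i+1}$ and $v_iv_L$ are both edges. Thus $\{v_1,\dots,v_L\}$ is the vertex set of a cycle. As $H$ is connected and has more than $L$ vertices, it has a longer path, a contradiction.
\end{proof}

As in \cite{FNP13,Yua14,NiYu15}, we now examine a vertex at which the maximum in Lemma \ref{MD} is attained.

\begin{lemma}\label{long}
Let $G$ be a connected graph of order $n$ with no $C_\ell$. If $q(G)\ge q(S_{n,k})$ and $c(G)>\ell$, then $n\ge3k+2$, $k\ge4$, and $\delta(G)\le k-1$.
\end{lemma}

\begin{proof}
Since $f(n)<0$, we have $q(G)>n$. By the first bound of Lemma \ref{MD}, $G$ is not bipartite, and Lemma \ref{Bra} gives
\begin{equation}\label{few}
e(G)\le(n-1)^2/4+1.
\end{equation}
As $n\ge5$, the second bound of Lemma \ref{MD} yields $q(G)\le(3n-4)/2$. The expression
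\[
f\Big(\frac{3n-4}2\Big)=\frac{(3n-4)(n-4k)}4+2k(k-1)
\]
is convex in $n$. It equals $-(4k^2+1)/4$ at $n=2k+1$ and $-(k-1)^2/4$ at $n=3k+1$. So $n\le3k+1$ would imply $q(G)<q(S_{n,k})$. Hence $n\ge3k+2$, and (\ref{lb}) applies.

Let $w$ attain the maximum in Lemma \ref{MD}. Put $A=\Gamma(w)$, $B=V(G)\setminus(A\cup\{w\})$, $a=|A|$ and $b=|B|$. Then $G-w$ has no $A$-path of order $\ell-1$. Since $c(G)>\ell$, there is a path $v_1\cdots v_\ell$ in $G-w$. Each of the disjoint pairs $\{v_1,v_{\ell-1}\}$ and $\{v_2,v_\ell\}$ must meet $B$, so $b\ge2$.

It suffices to prove that $b\le k-2$. Indeed, this gives $k\ge4$, and Lemma \ref{paths} gives $\delta(G-w)\le b$, whence $\delta(G)\le k-1$.

Suppose then that $b\ge k-1$. We have $n=a+b+1$ and $\sum_{v\in A}d(v)=a+2e(A)+e(A,B)$. So the choice of $w$ and (\ref{eps}) give
\begin{equation}\label{M}
2e(A)+e(A,B)\ge(2k-2-\varepsilon+b)a.
\end{equation}
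The left side is at most $a(a-1+b)$. Hence $a\ge2k-1-\varepsilon>(3k-1)/2$, and so $a\ge3k/2$. Apply Lemma \ref{count}, with $p=\ell-1$, to the graph induced by $A$ and any $k-1$ vertices of $B$. Each remaining vertex of $B$ has at most $a$ neighbors in $A$, so
\[
2e(A)+e(A,B)\le(2k-2+r)a+\binom k2+(b-k+1)a.
\]
Together with (\ref{M}), this gives
\begin{equation}\label{X}
k-1-r\le\varepsilon+\frac{k(k-1)}{2a}.
\end{equation}
Both terms on the right are less than $(k-1)/2$. This is a contradiction if $r=0$, so the lemma is proved for odd $\ell$.

Let $r=1$. Lemma \ref{Nik} and (\ref{M}) give
\begin{equation}\label{N}
b(1-k/a)\le1+\varepsilon.
\end{equation}
By Lemma \ref{EG}, $e(A)\le(k-1/2)a$. Hence (\ref{M}) implies
\[
e(G)\ge a+e(A)+e(A,B)\ge(b+k-1/2-\varepsilon)a,
\]
and comparison with (\ref{few}) gives
\begin{equation}\label{D}
(a-b)^2+4\ge(4k-2-4\varepsilon)a>2ka.
\end{equation}

We show that $a\ge3k+1$. Otherwise $k<a\le3k$. If $b=k-1$, then $k\ge3$, and (\ref{D}) yields
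\[
(k-1)^2+4>a(4k-2-a)\ge3k(k-2),
\]
which is false. If $b\ge k$, then (\ref{N}) gives $b\le3(1+\varepsilon)<3(k+1)/2\le a+3/2$. So $k\le b\le a+1$, and $|a-b|\le a-k$. Now (\ref{D}) yields $k^2+4>a(4k-a)\ge3k^2$, which is also false.

Thus $a\ge3k+1$ and $n\ge4k+1$. By (\ref{lb}), $q(S_{n,k})>5k$, so $\varepsilon<2(k-1)/5$. If $b\ge k$, then (\ref{N}) gives
\[
\frac{k(2k+1)}{3k+1}<\frac{2k+3}5,
\]
that is, $4k^2-6k-3<0$, which is impossible for $k\ge2$. So $b=k-1$ and $k\ge3$. From (\ref{X}) we get $k-2<(2/5+1/6)(k-1)$, which forces $k=3$. Then $b=2$, $a\ge10$, and $\varepsilon<12/(a+6)$ by (\ref{eps}) and (\ref{lb}). If $a\ge11$, then (\ref{X}) gives $1<12/17+3/11$. If $a=10$, then (\ref{D}) gives $68>70$. Both are false, so $b\le k-2$.
\end{proof}

A vertex of small degree allows us to reduce the order. We delete a vertex with least eigenvector entry, a technique of de Abreu and Nikiforov \cite{AbNi13}. The two eigenvector estimates at the start of the proof are known (see \cite[Section 3]{ZLF25}), and we include their short derivations.

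\begin{lemma}\label{remove}
Let $k\ge4$ and $n\ge3k+2$, and let $G$ be a connected graph of order $n$ with $\delta(G)\le k-1$. If $q(G)\ge q(W_{n,k})$, then $q(G-v)>q(W_{n-1,k})$ for some vertex $v$.
\end{lemma}

\begin{proof}
Put $q=q(G)$, $\delta=\delta(G)$, $\lambda=q(W_{n,k})$ and $\lambda'=q(W_{n-1,k})$. Let $\mathbf x$ be the unit Perron vector of $G$, let $\mu=x_v$ be its least entry, and put
\[
\tau=\frac{\mu^2}{1-\mu^2}\le1,\qquad\sigma=1+(\lambda-n+1)\tau.
\]
Every vertex $u$ satisfies $\sum_{i\in\Gamma(u)}x_i=(q-d(u))x_u$ and $\sum_{i\in\Gamma(u)}x_i^2\le1-(n-d(u))\mu^2$. Taking $u=v$, we get $\sum_{i\in\Gamma(v)}(x_i+\mu)^2\le1+(2q-n)\mu^2$. By Rayleigh's principle,
\begin{equation}\label{loss}
q(G-v)\ge\frac{q-1-(2q-n)\mu^2}{1-\mu^2}=q-1-(q-n+1)\tau\ge\lambda-\sigma.
\end{equation}
Taking $u$ of degree $\delta$ and using the Cauchy--Schwarz inequality, we get $(\lambda-\delta)^2\mu^2\le\delta(1-(n-\delta)\mu^2)$, that is, $\lambda^2\mu^2\le\delta(1+(2\lambda-n)\mu^2)$. Division by $1-\mu^2$ gives $\lambda^2\tau\le(k-1)(\sigma+\lambda\tau)$. Therefore
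\begin{equation}\label{beta}
\sigma-1\le\beta\sigma,\qquad\text{where }\ \beta=\frac{(k-1)(\lambda-n+1)}{\lambda(\lambda-k+1)}.
\end{equation}

Put $X=\lambda-k-2$ and $Y=\lambda'-k-2$. By (\ref{lb}), $\lambda>(9k+1)/2\ge3k+6$, so $X\ge2\lambda/3>3k$. By (\ref{fk}),
\begin{equation}\label{n}
n=\lambda-2k+2+\frac{2k(k-1)}\lambda-\frac{4kr}{\lambda X}.
\end{equation}
Since $4kr/X<k-1$, it follows that $\lambda<n+2k-2$ and
\[
\lambda(\lambda-n+1)=(2k-1)\lambda-2k(k-1)+\frac{4kr}X<(2k-1)(\lambda-k+1).
\]
Hence $\beta<(k-1)(2k-1)/\lambda^2$.

Subtracting from (\ref{n}) the same identity for $n-1$, we obtain
\[
1=(\lambda-\lambda')(1-\gamma),\qquad\text{where }\ \gamma=\frac1{\lambda\lambda'}\Big(2k(k-1)-\frac{4kr(\lambda+Y)}{XY}\Big).
\]
By (\ref{lb}) for $n-1$, we have $2Y>2n+k-9\ge n+2k-2>\lambda$. Since $k\ge4$ and $\lambda>4k+1$, this gives
\[
\frac{4k(\lambda+Y)}{XY}<\frac{12k}X\le\frac{18k}\lambda\le\frac{(k-1)(\lambda+2k-1)}\lambda.
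\]
Consequently $\gamma\lambda\lambda'>(k-1)(2k-1)(\lambda-1)/\lambda>0$. As $\lambda>\lambda'$, we have $0<\gamma<1$, and so $\lambda-1>\lambda'$. It follows that $\gamma>(k-1)(2k-1)/\lambda^2>\beta$. Now (\ref{beta}) gives
\[
\sigma\le\frac1{1-\beta}<\frac1{1-\gamma}=\lambda-\lambda',
\]
and (\ref{loss}) gives $q(G-v)>\lambda'$.
\end{proof}

We next treat graphs with no long cycles. Step 1 below uses the Kelmans transformation, which was applied to such graphs in \cite{GaHo19,ALNS23}. Step 3 is a Zykov-type symmetrization, as used for the $Q$-index in \cite{HJZ13}.

\begin{lemma}\label{circ}
Let $n\ge\ell$, and let $G$ have maximum $Q$-index among the graphs of order $n$ with $c(G)<\ell$. Then either $G=W_{n,k}$, or $n\le2\ell-3$ and $G=D_{n,\ell}$.
\end{lemma}

\begin{proof}
Put $q=q(G)$. By maximality, $q\ge q(S_{n,k})$ and $q\ge q(K_{\ell-1})=2\ell-4$. Scale the Perron vector $\mathbf x$ so that its largest entry is $x_w=1$.\medskip

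\emph{Step 1. The vertex $w$ is adjacent to all other vertices.}

Otherwise $w$ has a neighbor $v$ for which $T=\Gamma(v)\setminus(\Gamma(w)\cup\{w\})$ is nonempty. Replace $vt$ by $wt$ for all $t\in T$. By Lemma \ref{shift} the $Q$-index grows, so the new graph has a cycle $C$ of length at least $\ell$, and $C$ passes through $w$. Deleting $v$ and $w$ from $C$ leaves one or two paths of $G$. Each end of these paths is adjacent in $G$ to $v$ or to $w$, and an end that lies next to $v$ on $C$ is adjacent in $G$ to both.

If $v\notin V(C)$, there is one path, and it closes to a cycle in $G$ through $v$, through $w$, or through the edge $vw$. If $v\in V(C)$, each path has an end next to $v$ on $C$, so it extends in $G$ to a path from $v$ to $w$. Two such paths, or one such path and the edge $vw$, form a cycle. In every case $G$ has a cycle at least as long as $C$, a contradiction.\medskip

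\emph{Step 2. A component $H$ of $G-w$ of order $h\le\ell-2$ is complete. One of order $h\ge\ell-1$ satisfies $K_1\vee H=W_{h+1,s}$ for some $s$ with $2\le s\le k$.}

The first assertion follows from maximality. For the second, apply Lemma \ref{Kop} to the block $K_1\vee H$. Since $\ell-s>s$, the vertex $w$ is among the first $\ell-s$ vertices. So $H$ has an ordering in which each vertex after the first $\ell-s-1$ has at most $s-1$ earlier neighbors. Let $\mathcal F$ be the family of graphs obtained from $G$ by replacing $H$ with any graph on $V(H)$ that has such an ordering. We show that in every $G^*\in\mathcal F$ of maximum $Q$-index, the replacement $H^*$ satisfies $K_1\vee H^*=W_{h+1,s}$. This suffices, for then $c(G^*)<\ell$, so $q(G^*)\le q$, and $G$ itself has maximum $Q$-index in $\mathcal F$.

Fix such an ordering of $H^*$, let $I$ consist of its first $\ell-s-1\ge s$ vertices, and let $\mathbf y$ be the Perron vector of $G^*$. By maximality, $I$ is a clique and each later vertex has exactly $s-1$ earlier neighbors in $H^*$. Let $Z$ consist of $s-1$ vertices of $I$ with largest entries. We must show that each vertex outside $I$ has $Z$ as its set of earlier neighbors.

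Let $v$ be the first vertex for which this fails. Then $v$ has an earlier neighbor $u\notin Z$ and a nonneighbor $z\in Z$. Replacing $vu$ by $vz$ keeps the graph in $\mathcal F$, so Lemma \ref{shift} forces $y_u>y_z$. Hence $u\notin I$. Let $U$ be the set of vertices preceding $v$. Within $U$, the vertex $z$ is adjacent to all others, while $u$ is adjacent exactly to $Z$. Replace $zt$ by $ut$ for all $t$ in the nonempty set $U\setminus(Z\cup\{u\})$. Interchanging $u$ and $z$ in the ordering shows that the new graph is in $\mathcal F$, and Lemma \ref{shift} contradicts the choice of $G^*$.\medskip

\emph{Step 3. At most one component of $G-w$ differs from $K_{\ell-2}$.}

Suppose that $H_1$ and $H_2$ both do. If $H_i$ is complete, let $u_i$ be any of its vertices; otherwise take $u_i$ in the independent part of its block. Put
\[
c_i=\sum_{v\in\Gamma(u_i)}(x_{u_i}+x_v)^2-qx_{u_i}^2,
\]
and assume that $c_1\ge c_2$. Delete $u_2$, and add a vertex $u'$ joined to $\Gamma(u_1)$, and also to $u_1$ if $H_1$ is complete. By Step 2 the new graph $G'$ satisfies $c(G')<\ell$. Give $u'$ the entry $x_{u_1}$ and keep the other entries. The resulting vector $\mathbf x'$ satisfies
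\[
\mathbf x'^TQ(G')\mathbf x'-q\|\mathbf x'\|^2\ge c_1-c_2\ge0.
\]
By maximality $q(G')=q$, and $\mathbf x'$ is an eigenvector to $q$. But a neighbor of $u'$ in $H_1$ has gained an edge and lost none, so its eigenequation fails, a contradiction.\medskip

\emph{Step 4. If $G-w$ is disconnected, then $n\le2\ell-3$ and $G=D_{n,\ell}$.}

By Step 3 some component $K$ is a $K_{\ell-2}$. If $n\le2\ell-3$, then at most $\ell-2$ vertices of $G-w$ remain. By Steps 2 and 3 they form one complete component, so $G=D_{n,\ell}$.

Suppose that $n\ge2\ell-2$. All entries on a complete component $K_h$ equal $1/(q-2h+1)$. Let $\alpha$ be the entry on $K$. By (\ref{lb}), $1/\alpha=q-2\ell+5>3(k+1)/2$. Let $x_u$ be the largest entry on $G-w$. Add the eigenequations at all vertices $v\ne w$, and use $\sum_{v\ne w}x_v=q-n+1$. Since $G-w$ has no $P_{\ell-1}$, Lemma \ref{EG} gives
\[
q(q-n)=2\sum_{ij\in E(G-w)}(x_i+x_j)\le2(2k-1)(n-1)x_u.
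\]
Also, $f(q)\ge0$ and (\ref{lb}) give $q(q-n)\ge2(k-1)(q-k)>2(k-1)(n-1)$. Hence $x_u>(k-1)/(2k-1)$, and
\[
\frac{x_u}\alpha>\frac{3(k^2-1)}{2(2k-1)}\ge\frac{3k}4>1.
\]
So $u$ lies in no complete component, and its block is some $W_{h+1,s}$. The identity $(q-d(v)+1)x_v=\sum_{i\in\Gamma(v)\cup\{v\}}x_i$ shows that we may take $u$ in the part $K_s$ of this block. Delete the edges of $K$ and join all its vertices to $u$. The enlarged block is a subgraph of $W_{h+\ell-1,s}$, so no cycle of length at least $\ell$ appears. The quadratic form at $\mathbf x$ increases by
\[
(\ell-2)\big((x_u+\alpha)^2-2(\ell-3)\alpha^2\big)>(\ell-2)\alpha^2\big((3k/4+1)^2-(4k-2)\big).
\]
The last factor equals $(9k^2-40k+48)/16$, which is always positive. This contradicts the maximality of $q$.\medskip

\emph{Step 5. If $G-w$ is connected, then $G=W_{n,k}$.}

By Step 2, $G=W_{n,s}$ with $2\le s\le k$. Suppose that $j=k-s\ge1$, and put $m=\ell-2s=2j+1+r$. From $q\ge2\ell-4$ we get
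\[
q-s-2m+2\ge3s-2\ge2s,\qquad q-k-s+1\ge3j+3+2r.
\]
Since $f_s(q)=0$, equation (\ref{fs}) yields
\begin{align*}
-f(q)&=2j(q-k-s+1)-\frac{2sm(m-1)}{q-s-2m+2}\\
&\ge2j(3j+3+2r)-(2j+1+r)(2j+r)=2j^2+4j-2r>0.
\end{align*}
Thus $q<q(S_{n,k})$, a contradiction.
\end{proof}

It remains to compare the two graphs in Lemma \ref{circ}.

\begin{lemma}\label{compare}
Let $\ell\le n\le2\ell-3$. If $4n\ge5\ell-3$, then $q(W_{n,k})>q(D_{n,\ell})$. If $4n<5\ell-3$, then $q(W_{n,k})\le q(D_{n,\ell})$, with equality exactly when $n=\ell=5$.
\end{lemma}

\begin{proof}
Put $t=n-\ell+1$ and $j=2t-k-r$. Then $1\le t\le\ell-2$. Since $4n-5\ell+3=2j+r-2$, the condition $4n\ge5\ell-3$ is equivalent to $j\ge1$. The quotient matrix of $Q(D_{n,\ell})$ for the parts $K_1$, $K_{\ell-2}$, $K_t$ has characteristic polynomial
\[
(x-n+2)\big(x^2-(2n-3)x+4(\ell-2)t-2(n-1)\big).
\]
Hence $q(D_{n,\ell})=z=2\ell-4+\eta$, where $\eta$ is the positive zero of
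\[
\phi(y)=y(y+2\ell-3-2t)-2t=y(y+3k-1+r-j)-(j+k+r).
\]
By (\ref{fk}), $q(W_{n,k})-z$ has the same sign as
\begin{equation}\label{R}
R=-f_k(z)=z(t-r-\eta)-2k(k-1)+\frac{4kr}{z-k-2}.
\end{equation}

Let $r=0$. Using $\phi(\eta)=0$ to eliminate $\eta^2$, we obtain
\[
R=2(k-1)j-(t-1)\eta.
\]
If $j\le0$, then $R\le0$, with equality exactly when $j=0$ and $t=1$, that is, when $n=\ell=5$. If $j\ge1$, then $\phi(j)=(3k-2)j-k>0$, so $\eta<j$. As $t-1\le2(k-1)$, we get $R>0$.

Let $r=1$. The same elimination gives
\[
R=(2k-1)j-(k+1)-t\eta+\frac{4k}{3k-2+\eta}.
\]
The last term is less than $2$, so $R<0$ if $j\le0$. If $j=1$, then $t=(k+2)/2$ and $\phi(3/4)=(20k-35)/16>0$. So $\eta<3/4$, and
\[
R>\frac{5k-22}8+\frac{16k}{12k-5}.
\]
The right side equals $7/38$ for $k=2$ and exceeds $-7/8+4/3$ for $k\ge3$, so $R>0$. Finally, let $2\le j\le3k-1$. The expression $4\phi(j/2)=j(6k-4-j)-4(k+1)$ is concave in $j$ and nonnegative at both ends of this range. So $\eta\le j/2$, and $t-1-\eta\ge(k-1)/2$. Since $z>4k$, (\ref{R}) gives $R>0$.
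\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ell$ and use induction on $n\ge\ell$. Let $G$ have maximum $Q$-index among the graphs of order $n$ with no $C_\ell$. Then $G$ is connected, and
\[
q(G)\ge q(W_{n,k})\ge q(S_{n,k}).
\]

Suppose that $c(G)>\ell$. Lemma \ref{long} gives $n\ge3k+2$, $k\ge4$ and $\delta(G)\le k-1$. In particular, this case does not arise when $n=\ell$. By Lemma \ref{remove}, there is a vertex $v$ with
\[
q(G-v)>q(W_{n-1,k}).
\]
The graph $G-v$ has no $C_\ell$, and its order satisfies $n-1\ge3k+1\ge\ell$ and $4(n-1)\ge12k+4\ge5\ell-3$. This contradicts part (i) of the theorem for order $n-1$.

Hence $c(G)<\ell$. Every graph whose cycles are all shorter than $\ell$ has no $C_\ell$, so $G$ also has maximum $Q$-index among such graphs of order $n$. By Lemma \ref{circ}, either $G=W_{n,k}=S$, or $n\le2\ell-3$ and $G=D_{n,\ell}$. If $n\ge2\ell-2$, then $4n\ge5\ell-3$ and $G=S$, as required in (i). If $n\le2\ell-3$, then neither $S$ nor $D_{n,\ell}$ contains $C_\ell$, and Lemma \ref{compare} determines which of them has the larger $Q$-index. This gives (i) and (ii), together with the cases of equality.
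\end{proof}

\end{document}
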